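\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}
\newcommand{\R}{\mathbb R}
\newcommand{\con}{\mathfrak c}
\newcommand{\Extc}[1]{\Ext\big(#1,c_0\big)}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Twisted sums of $c_0$ and $C(K)$ without CH]{Nontrivial twisted sums of $\mathbf{c_0}$ and $\mathbf{C(K)}$ without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 46E15, 46M18, 03E35, 54D30}
\keywords{Banach spaces of continuous functions; twisted sums of Banach spaces; Valdivia compacta; $Q$-sets; small diagonal}

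\begin{document}

\begin{abstract}
We prove that $2^\omega<2^{\omega_1}$ implies the existence of a nontrivial twisted sum of $c_0$ and $C(K)$ for every compact space $K$ whose weight is $\omega_1$ or exceeds the continuum. For the remaining uncountable weights, an exception must contain a nonmetrizable compact space with a small diagonal. In ZFC, we obtain nontrivial twisted sums for all Valdivia compacta of weight at least $\con$, and for all countably tight compacta and all squares of weight greater than $\con$.
\end{abstract}

\maketitle

\section{Introduction}

This article shows that, in the construction of nontrivial twisted sums of $c_0$ and $C(K)$, the continuum hypothesis can be greatly weakened and often removed. Here $K$ is a compact Hausdorff space and $C(K)$ is its Banach space of continuous real functions. A {\em twisted sum\/} of Banach spaces $Y$ and $X$ is an exact sequence $0\to Y\to Z\to X\to0$ of Banach spaces and bounded operators. It is {\em trivial\/} when the copy of $Y$ is complemented in $Z$, and $\Ext(X,Y)=0$ means that all twisted sums of $Y$ and $X$ are trivial.

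Sobczyk's Theorem gives $\Extc{C(K)}=0$ for metrizable $K$. Cabello S\'anchez, Castillo, Kalton and Yost (\cite{CCKY}) raised the problem of the converse: {\em must $\Extc{C(K)}$ be nonzero if $K$ is not metrizable?} Write $\con=2^\omega$ and let CH denote the continuum hypothesis. The earlier results closest to ours are the following.
\begin{itemize}
\item Correa and Tausk (\cite{CT}) proved that $\Extc{C(K)}\ne0$ for Corson compacta of weight at least $\con$, and asked about Valdivia compacta.
\item Marciszewski and Plebanek (\cite{MP}) proved that $\Extc{C(2^{\omega_1})}=0$ under Martin's Axiom and the negation of CH.
\item Avil\'es, Marciszewski and Plebanek (\cite{AMP}) proved that CH implies a positive answer for all nonmetrizable $K$. Spaces of finite height had been treated by Castillo (\cite{Castillo}).
\item It is also proven in \cite{AMP}, in ZFC, that $\Extc{C(K)}\ne0$ if $K$ has finite height and weight at least $\con$, if $K$ maps onto $[0,1]^\con$, or if $K$ has weight $\omega_1$ and $|C(K)^*|<2^{\omega_1}$.
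\end{itemize}
The problem is thus undecidable, and two tasks remain: to find out how much of CH a positive answer requires, and to understand spaces of large weight (\cite[Problem~1.2]{AMP}).

\smallskip

Our main result, Theorem~\ref{thm:main}, addresses both. It says, in ZFC, that {\em if $K$ is nonmetrizable and $\Extc{C(K)}=0$, then either there is an uncountable weak $Q$-set, in which case $2^{\omega_1}=\con$, or else $\omega_1<w(K)\le\con$ and $K$ contains a nonmetrizable compact space with a small diagonal}. Weak $Q$-sets, a variant of the classical $Q$-sets, are defined in Section~\ref{sec:general}. CH excludes both alternatives by cardinal arithmetic alone, so the CH theorem of \cite{AMP} is a special case. The weaker assumption $2^\omega<2^{\omega_1}$ already settles all spaces of weight $\omega_1$ and all spaces of weight greater than $\con$. We also deduce a positive answer for all nonmetrizable $K$ in the random real model.

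Section~\ref{sec:general} contains the general criterion, Theorem~\ref{thm:local}. It needs no bound on the cardinality of $C(K)^*$, because what we count is a real number extracted from each lifting, rather than the liftings themselves. The results of Sections~\ref{sec:Valdivia} and~\ref{sec:large} use no additional axioms. In Section~\ref{sec:Valdivia} we prove that $\Extc{C(K)}\ne0$ for every continuous image $K$ of a Valdivia compactum with $2^{w(K)}>\con$. In Section~\ref{sec:large} we do the same for countably tight spaces and for squares of weight greater than $\con$. Section~\ref{sec:main} contains the proof of the main result and the two questions that it leaves unanswered.

\section{General results}\label{sec:general}

All compact spaces are Hausdorff. We write $w$ for weight, $\dens$ for density character and $\chi_S$ for the characteristic function of $S$. The symbols $=^*$ and $\subset^*$ denote equality and inclusion with finitely many exceptions. The dual of $C(K)$ is the space $M(K)$ of signed Radon measures, and we regard $M(H)$ as a subspace of $M(K)$ when $H\subset K$ is closed.

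The letter $\kappa$ always stands for a regular cardinal with $\omega_1\le\kappa\le\con$. If $\kappa>\omega_1$, we set $Y_\kappa=c_0(\kappa)$. For $\kappa=\omega_1$ we use a larger space: $Y_{\omega_1}$ is the Banach space of all bounded functions on $\omega_1$ with countable support. We begin with a lemma whose proof is a standard recursion of Hausdorff type.

\begin{lem}\label{thm:embedding}
There exist an almost disjoint family $(A_\alpha)_{\alpha<\kappa}$ of infinite subsets of $\omega$ and an operator $J:Y_\kappa\to\ell_\infty/c_0$ with $\|J\|\le1$ such that
\[\lim_{n\in A_\alpha}u(n)=y(\alpha),\]
whenever $\alpha<\kappa$, $y\in Y_\kappa$ and $J(y)=u+c_0$.
\end{lem}
\begin{proof}
For $\kappa>\omega_1$, take any almost disjoint family of size $\kappa$ and let $J$ send the $\alpha$-th unit vector to $\chi_{A_\alpha}+c_0$.

Let $\kappa=\omega_1$. Given $g:\omega\to\omega_1\cup\{\infty\}$ and $\beta<\omega_1$, set $g^\beta(n)=g(n)$ if $g(n)<\beta$, and $g^\beta(n)=\infty$ otherwise. We construct maps $g_\alpha:\omega\to\alpha\cup\{\infty\}$, for $\alpha<\omega_1$, which take every value in $\alpha\cup\{\infty\}$ infinitely often and satisfy $g_\alpha^\beta=^*g_\beta$ for $\beta<\alpha$. Let $g_0\equiv\infty$. To obtain $g_{\alpha+1}$, split $g_\alpha^{-1}(\infty)$ into two infinite sets and change the value of $g_\alpha$ to $\alpha$ on one of them.

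If $\alpha$ is a limit ordinal, fix an increasing sequence $(\alpha_k)_{k\in\omega}$ cofinal in $\alpha$. We choose maps $h_k:\omega\to\alpha_k\cup\{\infty\}$ and distinct integers $n_k$ with
\[h_k=^*g_{\alpha_k},\qquad h_{k+1}^{\alpha_k}=h_k,\qquad h_k(n_i)=\infty\quad\text{for $i\le k$}.\]
Start with $h_0=g_{\alpha_0}$ and $n_0\in h_0^{-1}(\infty)$. To get $h_{k+1}$, replace the values of $g_{\alpha_{k+1}}$ by those of $h_k$ at $n_0,\ldots,n_k$ and at the finitely many points where $g_{\alpha_{k+1}}^{\alpha_k}$ differs from $h_k$. Then pick a new $n_{k+1}\in h_{k+1}^{-1}(\infty)$. Each sequence $(h_k(n))_{k\in\omega}$ is eventually constant; let $g_\alpha(n)$ be its final value. Then $g_\alpha^{\alpha_k}=h_k$ and $g_\alpha(n_k)=\infty$ for all $k$, so $g_\alpha$ is as required.

For $y\in Y_{\omega_1}$, put $y(\infty)=0$ and $J(y)=y\circ g_\alpha+c_0$, where $\alpha<\omega_1$ contains the support of $y$. By coherence this does not depend on $\alpha$, so $J$ is linear and $\|J\|\le1$. Finally, let $A_\beta=g_{\beta+1}^{-1}(\beta)$. Since $A_\beta=^*g_\alpha^{-1}(\beta)$ for all $\alpha>\beta$, these sets have the desired properties.
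\end{proof}

From now on, $(A_\alpha)_{\alpha<\kappa}$ is the family given by Lemma~\ref{thm:embedding}.

\begin{defin}
Let $X$ be a Banach space. A bounded family $(\gamma_\alpha)_{\alpha<\kappa}$ in $X^*$ is {\em null\/} if $(\gamma_\alpha(x))_{\alpha<\kappa}\in Y_\kappa$ for all $x\in X$. A compact space $K$ is {\em $\kappa$-rich\/} if $M(K)$ contains a null family $(\gamma_\alpha)_{\alpha<\kappa}$ of measures of norm one.
\end{defin}

A bounded family $(\gamma_i)_{i\in I}$ in $X^*$ is {\em weak*-null\/} if $(\gamma_i(x))_{i\in I}\in c_0(I)$ for all $x\in X$. If a weak*-null family in $M(K)$ has at least $\kappa$ nonzero terms, then $K$ is $\kappa$-rich: select $\kappa$ terms whose norms are bounded away from zero, and normalize them.

\begin{lem}\label{thm:lifting}
Let $X$ be an infinite-dimensional Banach space such that $\Ext(X,c_0)=0$. There is $r>0$ such that, for every null family $(\gamma_\alpha)_{\alpha<\kappa}$ in $X^*$, some sequence $(\mu_n)_{n\in\omega}$ in $X^*$ satisfies $\sup_n\|\mu_n\|\le r\sup_\alpha\|\gamma_\alpha\|$ and
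\begin{equation}\label{eq:lifting}
\lim_{n\in A_\alpha}\mu_n(x)=\gamma_\alpha(x),\quad\text{for all $x\in X$ and $\alpha<\kappa$}.
\end{equation}
\end{lem}
\begin{proof}
By \cite[Theorem~3.2]{AMP}, there is $r>0$ such that every bounded operator $T:X\to\ell_\infty/c_0$ lifts to an operator $\widehat T:X\to\ell_\infty$ with $\|\widehat T\|\le r\|T\|$. Apply this to $T(x)=J\big((\gamma_\alpha(x))_{\alpha<\kappa}\big)$ and let $\mu_n$ be the $n$-th coordinate functional of $\widehat T$.
\end{proof}

We call a sequence $(\mu_n)_{n\in\omega}$ as above a {\em lifting\/} of $(\gamma_\alpha)_{\alpha<\kappa}$.

\begin{cor}\label{thm:disjoint}
Let $K$ be compact. Assume that there are a null family $(\gamma_\alpha)_{\alpha<\omega_1}$ in $M(K)$ and functions $f_\alpha\in C(K)$ with pairwise disjoint supports such that $\gamma_\alpha(f_\alpha)\ne0$ for all $\alpha$. Then $\Extc{C(K)}\ne0$.
\end{cor}
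\begin{proof}
A measure annihilates all but countably many $f_\alpha$. Hence, for any sequence $(\mu_n)_{n\in\omega}$ in $M(K)$, some $f_\alpha$ is annihilated by all $\mu_n$, and \eqref{eq:lifting} fails.
\end{proof}

Recall that a {\em $Q$-set\/} is a separable metrizable space in which every subset is an $F_\sigma$.

\begin{defin}
A separable metrizable space $Z$ is a {\em weak $Q$-set\/} if there is an integer $k\ge1$ with the following property: for every finite partition $(Z_i)_{i<m}$ of $Z$, there are $F_\sigma$ subsets $E_i\supset Z_i$ of $Z$ such that no point lies in $E_i$ for more than $k$ indices $i$.
\end{defin}

The case $k=1$ corresponds to $Q$-sets. The classical cardinality restriction on $Q$-sets survives this weakening.

\begin{lem}\label{thm:weakQ}
If there is a weak $Q$-set of cardinality $\kappa$, then $2^\kappa=\con$.
\end{lem}
\begin{proof}
Let $Z$ be such a space, with constant $k$. Enumerate its points injectively as $z_F$, where $F$ ranges over the $k$-element subsets of $\kappa$. Each $S\subset\kappa$ determines a partition $(Z^S_s)_{s\in\{0,1\}^k}$ of $Z$: for $F=\{\beta_1<\cdots<\beta_k\}$, put $z_F$ in $Z^S_s$ when
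\[s=\big(\chi_S(\beta_1),\ldots,\chi_S(\beta_k)\big).\]
Choose $F_\sigma$ sets $(E^S_s)_{s\in\{0,1\}^k}$ for this partition as in the definition.

There are at most $\con$ finite families of $F_\sigma$ subsets of $Z$. So, if $2^\kappa>\con$, the same family $(E_s)_s$ is chosen for $k+1$ distinct sets $S_0,\ldots,S_k$. These have pairwise distinct traces on some $k$-element set $F$. Indeed, if a finite set distinguishes $S_0,\ldots,S_{j-1}$, then the trace of $S_j$ on it equals that of at most one of them, and adding one point distinguishes $S_0,\ldots,S_j$. Now $z_F\in E_s$ for $k+1$ values of $s$, a contradiction.
\end{proof}

The last step of the next proof, which bounds a multiplicity by adding disjointly supported functions, comes from \cite[Theorem~2.3 and Corollary~2.4]{CT}. Related arguments, connected with the multiple gaps of \cite{AT}, appear in \cite{AMP,MP}. Those arguments rest on one suitably inseparable family. Here we fix the almost disjoint family and use all of its finite partitions.

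\begin{teo}\label{thm:local}
Assume that there is no weak $Q$-set of cardinality $\kappa$. If $K$ is a compact space with $\Extc{C(K)}=0$, then there is a finite set $P\subset K$ such that every point of $K\setminus P$ has a closed neighborhood which is not $\kappa$-rich.
\end{teo}
\begin{proof}
Let $P$ be the set of points all of whose closed neighborhoods are $\kappa$-rich, and suppose that it is infinite. Then there are pairwise disjoint open sets $V_i$, $i\in\omega$, each meeting $P$. Thus $V_i$ contains a closed set $H_i$ with a null family $(\gamma_{i,\alpha})_{\alpha<\kappa}$ of norm-one elements of $M(H_i)$. Let $B_i$ be the set of $f\in C(K)$ with $\|f\|\le1$ and $\supp f\subset V_i$. By Tietze's Theorem, there are $f_{i,\alpha}\in B_i$ with $\gamma_{i,\alpha}(f_{i,\alpha})>\frac12$.

Take $r$ from Lemma~\ref{thm:lifting} and an integer $k\ge2r$. We show that $Z=\{A_\alpha:\alpha<\kappa\}$, viewed as a subspace of $2^\omega$, is a weak $Q$-set with constant $k$, contrary to our assumption.

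Let a finite partition of $Z$ be given by a map $c:\kappa\to m$. Since $m$ is finite, the family $(\gamma_{c(\alpha),\alpha})_{\alpha<\kappa}$ is null in $M(K)$. Let $(\mu_n)_{n\in\omega}$ be a lifting of it and, for $i<m$, set
\[W_i=\big\{n\in\omega:\text{$\mu_n(f)>\tfrac12$ for some $f\in B_i$}\big\},\qquad E_i=\{A\in Z:A\subset^*W_i\}.\]
Each $E_i$ is an $F_\sigma$ in $Z$. Applying \eqref{eq:lifting} to $f_{c(\alpha),\alpha}$ gives $A_\alpha\in E_{c(\alpha)}$. If some $A\in Z$ lies in $E_i$ for $k+1$ indices $i$, then, as $A$ is infinite, some $n$ lies in $W_i$ for all of these indices. The sum $f$ of the corresponding witnesses has norm at most $1$, so
\[\frac{k+1}2<\mu_n(f)\le r,\]
which is impossible.
\end{proof}

Let $\theta$ be the least cardinal with $2^\theta>\con$. Clearly $\omega_1\le\theta\le\con$. Moreover $\theta$ is regular, because $2^\theta=(2^{<\theta})^{\cf\theta}=2^{\cf\theta}$. By Lemma~\ref{thm:weakQ}, {\em the hypothesis of Theorem~\ref{thm:local} holds in ZFC for $\kappa=\theta$}. As a first application, we extend the result of \cite{AMP} on maps onto $[0,1]^\con$.

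\begin{cor}\label{thm:measure}
Let $\lambda$ be a cardinal with $2^\lambda>\con$. If a compact space $K$ carries a positive Radon measure $\mu$ with $\dens L_2(\mu)\ge\lambda$, then $\Extc{C(K)}\ne0$. In particular, this holds if $K$ maps continuously onto $[0,1]^\lambda$.
\end{cor}
\begin{proof}
Suppose that $\Extc{C(K)}=0$ and take $P$ from Theorem~\ref{thm:local} with $\kappa=\theta$. Let $H\subset K$ be closed and not $\theta$-rich. By Bessel's inequality, an orthonormal family $(g_i)$ in $L_2(\mu|_H)$ yields a weak*-null family $(g_i\mu|_H)$ of nonzero measures on $H$. Hence $\dens L_2(\mu|_H)<\theta$. By inner regularity, $\mu$ is concentrated on the union of $P$ and countably many such sets $H$. So $\dens L_2(\mu)<\theta\le\lambda$, a contradiction. For the last assertion, take a measure on $K$ whose image is the product Lebesgue measure.
\end{proof}

\section{Nontrivial twisted sums for Valdivia compacta}\label{sec:Valdivia}

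A compact space is {\em Valdivia\/} if it embeds into some $\R^I$ in such a way that its countably supported points are dense in it. A {\em strong Markushevich basis\/} of a Banach space $X$ is a biorthogonal system $(x_i,\gamma_i)_{i\in I}$ such that every $x\in X$ belongs to the closed span of $\{x_i:\gamma_i(x)\ne0\}$. If $K$ is Valdivia, then $C(K)$ has a projectional skeleton, and therefore a strong Markushevich basis (see \cite{Kalenda}). Our goal in this section is the following theorem.

\begin{teo}\label{thm:Valdivia}
Let $K$ be a compact space such that $C(K)$ is isomorphic to a subspace of a Banach space with a strong Markushevich basis. If $2^{w(K)}>\con$, then $\Extc{C(K)}\ne0$. In particular, $\Extc{C(K)}\ne0$ whenever $K$ is a continuous image of a Valdivia compactum and $w(K)\ge\con$.
\end{teo}

Theorem~\ref{thm:local} will reduce the proof to spaces whose local weight is less than $\theta$ outside a finite set. For those spaces we can count liftings directly, as in \cite[Section~4]{AMP}.

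\begin{lem}\label{thm:counting}
Let $K$ be a $\theta$-rich compact space and let $P\subset K$ be finite. If every point of $K\setminus P$ has a neighborhood of weight less than $\theta$, then $\Extc{C(K)}\ne0$.
\end{lem}
\begin{proof}
Let $(\gamma_\alpha)_{\alpha<\theta}$ be a null family of norm-one measures. The functions that are constant near each point of $P$ are dense in $C(K)$, so we can choose such functions $f_\alpha$ with $\gamma_\alpha(f_\alpha)=1$. For $p\in P$, fix $e_p\in C(K)$ equal to $1$ near $p$ and to $0$ near the other points of $P$. The support of $f_\alpha-\sum_{p\in P}f_\alpha(p)e_p$ is a compact subset of $K\setminus P$. Hence all these supports are covered by a family $\mathcal O$ of at most $\theta$ open sets, each of weight less than $\theta$.

For $\mu\in M(K)$, the family $(\mu(f_\alpha))_{\alpha<\theta}$ is determined by the numbers $\mu(e_p)$ and the restriction of $\mu$ to $\bigcup\mathcal O$. By inner regularity, this restriction is concentrated on the union of a countable subfamily of $\mathcal O$, and there are at most $\con$ such subfamilies. Each $O\in\mathcal O$ carries at most $\con$ Radon measures, since $\dens C_0(O)<\theta$ and $2^{<\theta}=\con$. So there are at most $\con$ families of the form $(\mu(f_\alpha))_{\alpha<\theta}$.

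Suppose that $\Extc{C(K)}=0$. For each $S\subset\theta$, let $(\mu^S_n)_{n\in\omega}$ be a lifting of the null family $(\chi_S(\alpha)\gamma_\alpha)_{\alpha<\theta}$. Then
\[\chi_S(\alpha)=\lim_{n\in A_\alpha}\mu_n^S(f_\alpha),\]
so $S$ is determined by a sequence of the families just counted. This gives $2^\theta\le\con^\omega=\con$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Valdivia}]
Regard $C(K)$ as a subspace of a space with a strong Markushevich basis $(x_i,\gamma_i)_{i\in I}$, scaled so that $\|\gamma_i\|=1$. The $x_i$ have dense span, so $(\gamma_i)_{i\in I}$ is weak*-null. We keep the notation $\gamma_i$ for the measure obtained by restricting $\gamma_i$ to $C(K)$.

Let $H\subset K$ be closed and not $\theta$-rich, and let $h\in C(K)$ vanish outside $H$ and equal $1$ on an open set $V$. We claim that $w(V)<\theta$. The family $(h\gamma_i)_{i\in I}$ is weak*-null in $M(H)$, so the set $I_0=\{i\in I:h\gamma_i\ne0\}$ has cardinality less than $\theta$. If $f\in C(K)$ vanishes outside $V$, then $f=hf$, whence $\gamma_i(f)=0$ for $i\notin I_0$. Thus $C_0(V)$ lies in the closed span of $\{x_i:i\in I_0\}$, and the claim follows.

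Since $w(K)\ge\theta$, the claim with $H=V=K$ shows that $K$ is $\theta$-rich. If $\Extc{C(K)}=0$, then Theorem~\ref{thm:local} and the claim show that all but finitely many points of $K$ have a neighborhood of weight less than $\theta$. This contradicts Lemma~\ref{thm:counting}.
\end{proof}

\begin{rem}
Under $2^\omega<2^{\omega_1}$, Theorem~\ref{thm:Valdivia} applies to every nonmetrizable Valdivia compactum. The hypothesis $2^{w(K)}>\con$ cannot be replaced in ZFC by nonmetrizability, in view of the result of \cite{MP} on the Valdivia compactum $2^{\omega_1}$.
\end{rem}

\section{Nontrivial twisted sums for compacta of large weight}\label{sec:large}

A space has {\em ccc\/} if it has no uncountable family of pairwise disjoint nonempty open sets. It is {\em countably tight\/} if the closure of each subset is the union of the closures of its countable subsets. This section establishes the following result.

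\begin{teo}\label{thm:large}
Let $K$ be a compact space with $w(K)>\con$. Each of the following conditions implies that $\Extc{C(K)}\ne0$:
\begin{itemize}
\item[(a)] $K\setminus P$ is countably tight for some finite set $P$;
\item[(b)] $K=K_1\times K_2$, where $w(K_1)>\con$ and $w(K_2)>\con$.
\end{itemize}
In particular, $\Extc{C(K\times K)}\ne0$ for every compact space $K$ with $w(K)>\con$.
\end{teo}

Following Hu\v sek (\cite{Husek}), we say that a compact space $K$ has a {\em small diagonal\/} if there is no family of pairs $(x_\alpha,y_\alpha)_{\alpha<\omega_1}$, with $x_\alpha\ne y_\alpha$, such that every neighborhood of the diagonal of $K^2$ contains $(x_\alpha,y_\alpha)$ for all but countably many $\alpha$. By compactness, this convergence condition says exactly that $(\delta_{x_\alpha}-\delta_{y_\alpha})_{\alpha<\omega_1}$ is null. Therefore {\em a compact space which is not $\omega_1$-rich has a small diagonal}. We use two known theorems.
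\begin{itemize}
\item A compact space with a small diagonal is countably tight (Juh\'asz and Szentmikl\'ossy, \cite{JS}).
\item A compact ccc space of weight greater than $\con$ maps continuously onto $[0,1]^{\con^+}$ (Shapirovskii, \cite{Shapirovskii}; see also \cite[Chapter~3]{Juhasz}). Such a space is not countably tight, since continuous images of countably tight compacta are countably tight.
\end{itemize}

\begin{lem}\label{thm:tight}
Let $K$ be a compact space with $w(K)>\con$ such that $K\setminus P$ is countably tight for some finite set $P$. Then there are points $x_\alpha,y_\alpha\in K$ and functions $f_\alpha\in C(K)$, for $\alpha<\omega_1$, such that $(\delta_{x_\alpha}-\delta_{y_\alpha})_{\alpha<\omega_1}$ is null, the $f_\alpha$ have pairwise disjoint supports, $f_\alpha(x_\alpha)=1$ and $f_\alpha(y_\alpha)=0$.
\end{lem}
\begin{proof}
Call a closed set $H\subset K$ {\em light\/} if $P\subset H$ and $w(H)\le\con$. If $|D|\le\con$, then $\overline D\cup P$ is light. Indeed, it is the union of $P$ and the closures of the countable subsets of $D$. There are at most $\con$ of these closures, each of weight at most $\con$, and the weight of a compact space equals its network weight. It follows that any union of at most $\con$ subspaces of weight at most $\con$ is contained in a light set.

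We first find a family $\mathcal U$ of pairwise disjoint open sets such that, for every light $H$, uncountably many members of $\mathcal U$ are not contained in $H$. Let $\mathcal V$ be a maximal disjoint family of nonempty open sets of weight at most $\con$. If $|\mathcal V|>\con$, take $\mathcal U=\mathcal V$. Otherwise $\bigcup\mathcal V$ is contained in a light set $H^*$, and $H^*\ne K$. Pick a nonempty open set $V$ with $\overline V\cap H^*=\emptyset$. By maximality of $\mathcal V$, every nonempty open subset of $V$ has weight greater than $\con$. Since $\overline V$ is countably tight, Shapirovskii's theorem shows that it does not have ccc. Now any uncountable disjoint family $\mathcal U$ of nonempty open subsets of $V$ will do.

By recursion on $\alpha<\omega_1$, we choose light sets $G_\alpha\subset H_\alpha$, a set $\Phi_\alpha\subset C(K)$ of cardinality at most $\con$, a set $U_\alpha\in\mathcal U$, and points $x_\alpha,y_\alpha$. Let $G_\alpha$ be a light set containing $H_\beta\cup\{x_\beta\}$ for all $\beta<\alpha$. Let $\Phi_\alpha$ contain all earlier $\Phi_\beta$ and separate the points of $G_\alpha$. The range of the evaluation map $\pi_\alpha:K\to\R^{\Phi_\alpha}$ has density at most $\con$, so there is a light set $H_\alpha\supset G_\alpha$ with $\pi_\alpha[H_\alpha]=\pi_\alpha[K]$. Choose $U_\alpha\in\mathcal U$, different from all earlier $U_\beta$ and not contained in $H_\alpha$, and points
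\[x_\alpha\in U_\alpha\setminus H_\alpha,\qquad y_\alpha\in H_\alpha,\qquad\pi_\alpha(x_\alpha)=\pi_\alpha(y_\alpha).\]
Finally, take $f_\alpha$ with support in $U_\alpha\setminus H_\alpha$ and $f_\alpha(x_\alpha)=1$.

It remains to check that the family is null. If not, there are $f\in C(K)$, $\varepsilon>0$ and an uncountable $S\subset\omega_1$ with $|f(x_\alpha)-f(y_\alpha)|\ge\varepsilon$ for all $\alpha\in S$. Pick
\[(x,y)\in\bigcap_{\beta<\omega_1}\overline{\big\{(x_\alpha,y_\alpha):\alpha\in S,\ \alpha\ge\beta\big\}},\]
so that $x\ne y$. The increasing union $\bigcup_{\alpha<\omega_1}G_\alpha$ contains $P$ and is therefore closed, by countable tightness of $K\setminus P$. It also contains all $x_\alpha$ and $y_\alpha$. Hence $x,y\in G_\beta$ for some $\beta$, and $g(x)\ne g(y)$ for some $g\in\Phi_\beta$. But $g(x_\alpha)=g(y_\alpha)$ for all $\alpha\ge\beta$, a contradiction.
\end{proof}

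\begin{proof}[Proof of Theorem~\ref{thm:large}]
Case (a) follows from Lemma~\ref{thm:tight} and Corollary~\ref{thm:disjoint}.

Assume (b). If $K_2$ has ccc, then $K$ maps onto $[0,1]^{\con^+}$ and Corollary~\ref{thm:measure} applies. Otherwise there are $h_\alpha\in C(K_2)$, $\alpha<\omega_1$, with pairwise disjoint supports, and points $z_\alpha$ with $h_\alpha(z_\alpha)=1$. The space $K_1$ does not have a small diagonal: if it did, it would be countably tight, and Lemma~\ref{thm:tight} would produce pairs converging to the diagonal. So choose $x_\alpha\ne y_\alpha$ in $K_1$ with $(\delta_{x_\alpha}-\delta_{y_\alpha})_{\alpha<\omega_1}$ null, and $g_\alpha\in C(K_1)$ with $g_\alpha(x_\alpha)\ne g_\alpha(y_\alpha)$. Set
\[\gamma_\alpha=\delta_{(x_\alpha,z_\alpha)}-\delta_{(y_\alpha,z_\alpha)}.\]
For $g\in C(K_1)$ and $h\in C(K_2)$, the family $(\gamma_\alpha(g\otimes h))_{\alpha<\omega_1}$ has countable support. Such products span a dense subspace of $C(K)$, so $(\gamma_\alpha)_{\alpha<\omega_1}$ is null. Now apply Corollary~\ref{thm:disjoint} with $f_\alpha=g_\alpha\otimes h_\alpha$.
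\end{proof}

\section{The general case}\label{sec:main}

We now turn to arbitrary compact spaces.

\begin{teo}\label{thm:main}
Let $K$ be a nonmetrizable compact space such that $\Extc{C(K)}=0$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] there is a weak $Q$-set of cardinality $\omega_1$, and hence $2^{\omega_1}=\con$;
\item[(b)] $\omega_1<w(K)\le\con$, and $K$ has a nonmetrizable closed subspace with a small diagonal.
\end{itemize}
\end{teo}

The only case not covered by the tools developed so far is that of spaces which are locally metrizable outside a finite set. There we obtain a $Q$-set in the usual sense.

\begin{lem}\label{thm:Qset}
Let $K$ be a nonmetrizable compact space such that $L=K\setminus P$ is locally metrizable for some finite set $P$. If $\Extc{C(K)}=0$, then there is a $Q$-set of cardinality $\omega_1$.
\end{lem}
\begin{proof}
Since $K$ has no countable network, $L$ is not covered by countably many second countable sets. So we can choose, for $\alpha<\omega_1$, second countable open sets $O_\alpha\subset L$ and points $x_\alpha\in O_\alpha\setminus\bigcup_{\beta<\alpha}O_\beta$. A compact subset of $L$ is metrizable, hence hereditarily Lindel\"of, and so contains only countably many $x_\alpha$. Choose pairwise disjoint closed neighborhoods of the points of $P$. One of them, a neighborhood of $p$ say, contains uncountably many $x_\alpha$. After discarding the other indices and reindexing, every neighborhood of $p$ contains all but countably many $x_\alpha$. Thus $(\delta_{x_\alpha}-\delta_p)_{\alpha<\omega_1}$ is null. Fix continuous functions $f_\alpha:K\to[0,1]$ with $f_\alpha(x_\alpha)=1$ and $\supp f_\alpha\subset O_\alpha$.

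For $\xi<\omega_1$, the space $U_\xi=\bigcup_{\alpha\le\xi}O_\alpha$ is locally compact and second countable. Hence the space $C(U_\xi,[0,1])$, with the topology of uniform convergence on compact sets, is separable and metrizable. Integration against a finite Radon measure on $U_\xi$ is continuous on this space. Partition $\omega_1$ into uncountable sets $I_\xi$, $\xi<\omega_1$, and give $I_\xi$ the separable metrizable topology induced by the injection
\[I_\xi\ni\alpha\longmapsto\big(A_\alpha,f_\alpha|_{U_\xi}\big)\in2^\omega\times C(U_\xi,[0,1]).\]

Suppose that no $I_\xi$ is a $Q$-set. Pick $S_\xi\subset I_\xi$ which is not an $F_\sigma$ in $I_\xi$, and set $S=\bigcup_{\xi<\omega_1}S_\xi$. A lifting $(\mu_n)_{n\in\omega}$ of $\big(\chi_S(\alpha)(\delta_{x_\alpha}-\delta_p)\big)_{\alpha<\omega_1}$ satisfies $\lim_{n\in A_\alpha}\mu_n(f_\alpha)=\chi_S(\alpha)$. By inner regularity, there is $\xi<\omega_1$ such that every $|\mu_n|$ vanishes on $\bigcup_{\alpha<\omega_1}O_\alpha\setminus U_\xi$. Then $\mu_n(f_\alpha)=\int_{U_\xi}f_\alpha\,d\mu_n$ depends continuously on $\alpha\in I_\xi$. Therefore
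\[S_\xi=\bigcup_{m\in\omega}\,\bigcap_{n\ge m}\big\{\alpha\in I_\xi:\text{$n\notin A_\alpha$ or $\mu_n(f_\alpha)\ge\tfrac12$}\big\}\]
is an $F_\sigma$ in $I_\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second assertion in (a) follows from the first by Lemma~\ref{thm:weakQ}. Assume that there is no weak $Q$-set of cardinality $\omega_1$. By Theorem~\ref{thm:local}, there is a finite set $P$ such that each point of $K\setminus P$ has a closed neighborhood which is not $\omega_1$-rich. These neighborhoods have a small diagonal, so they are countably tight. Hence $K\setminus P$ is countably tight, and $w(K)\le\con$ by Theorem~\ref{thm:large}(a). By Lemma~\ref{thm:Qset}, one of these neighborhoods, say $H$, is not metrizable.

Finally, $w(H)>\omega_1$ by an argument of Hu\v sek, which we recall. Otherwise $C(H)$ has a dense subset $\{g_\beta:\beta<\omega_1\}$. As $H$ is not metrizable, for each $\alpha<\omega_1$ there are $x_\alpha\ne y_\alpha$ in $H$ with $g_\beta(x_\alpha)=g_\beta(y_\alpha)$ for all $\beta<\alpha$. Then $(\delta_{x_\alpha}-\delta_{y_\alpha})_{\alpha<\omega_1}$ is null, which is impossible.
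\end{proof}

\begin{cor}\label{thm:weakCH}
Assume that $2^\omega<2^{\omega_1}$ or, more generally, that there is no weak $Q$-set of cardinality $\omega_1$. Then $\Extc{C(K)}\ne0$ for every compact space $K$ with $w(K)=\omega_1$ or $w(K)>\con$. If, in addition, all compact spaces with a small diagonal are metrizable, then $\Extc{C(K)}\ne0$ for every nonmetrizable compact space $K$.\qed
\end{cor}

Dow and Hart (\cite{DH}) proved that all compact spaces with a small diagonal are metrizable in a large class of forcing extensions of models of CH. This class includes the extensions by random reals and by finite support iterations of Hechler forcing.

\begin{cor}
In each of the following models, CH fails and $\Extc{C(K)}\ne0$ for every nonmetrizable compact space $K$:
\begin{itemize}
\item[(a)] an extension of a model of CH by $\lambda\ge\omega_2$ random reals;
\item[(b)] an extension of a model of CH and $2^{\omega_1}=\omega_3$ by a finite support iteration of Hechler forcing of length $\omega_2$.
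\end{itemize}
\end{cor}
\begin{proof}
By Corollary~\ref{thm:weakCH} and \cite{DH}, it suffices to exclude weak $Q$-sets of cardinality $\omega_1$. In (b) this follows from $\con=\omega_2<2^{\omega_1}$.

In (a), suppose that $Z=\{z_\alpha:\alpha<\omega_1\}\subset[0,1]^\omega$ is an injectively enumerated weak $Q$-set with constant $k$. The enumeration belongs to an intermediate extension $M$ by $\omega_1$ coordinates. The final model has the form $M[c]$, where $c\in\{0,\ldots,k\}^\lambda$ is random over $M$ for the product of uniform measures. Consider the partition $Z_i=\{z_\alpha:c(\alpha)=i\}$, $i\le k$. Let $E_i\supset Z_i$ be $F_\sigma$ subsets of $[0,1]^\omega$ with $Z\cap\bigcap_{i\le k}E_i=\emptyset$. Their codes belong to $M[c|_C]$ for some countable $C\subset\lambda$ in $M$. In that model, choose for each $\alpha$ an index $i(\alpha)$ with $z_\alpha\notin E_{i(\alpha)}$. The restriction of $c$ to $\lambda\setminus C$ is random over $M[c|_C]$, so $c(\alpha)=i(\alpha)$ for some $\alpha\in\omega_1\setminus C$. This contradicts $z_\alpha\in E_{c(\alpha)}$.
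\end{proof}

Our method stops at two points. First, it needs a null family to start from, and a space with a small diagonal provides none of the form $(\delta_{x_\alpha}-\delta_{y_\alpha})_{\alpha<\omega_1}$ with $x_\alpha\ne y_\alpha$. For this reason we have not been able to remove alternative (b) from Theorem~\ref{thm:main}. Second, when weak $Q$-sets exist, we do not cover all spaces of weight greater than $\con$. By the results above, an exception of such weight would have to fail both ccc and countable tightness, and could exist only if $2^{\omega_1}=\con$.

\begin{question}
Does $2^\omega<2^{\omega_1}$ imply that $\Extc{C(K)}\ne0$ for every nonmetrizable compact space $K$? Is it provable in ZFC that $\Extc{C(K)}\ne0$ whenever $w(K)>\con$?
\end{question}

\end{document}
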